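# Two-element open covers and dynamical complexity of free actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guentner, Willett, and Yu asked whether finite dynamic asymptotic dimension implies finite dynamical complexity. We show that it does not, by exhibiting a free action of $\mathbf Z^2$ on the Cantor set that fails to have finite dynamical complexity. Its dynamic asymptotic dimension is 2, the least possible value for a counterexample. For $\mathbf Z^3$, the same construction rules out a more permissive form of finite dynamical complexity. As applications, we construct minimal counterexamples and determine the virtually polycyclic groups all of whose free Cantor actions have finite dynamical complexity.

**Contents**

1. Introduction
2. Recollections on dynamical complexity
3. Coloring shifts
4. The tree of a two-element cover
5. Main theorem for free abelian groups
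6. Application: Minimal actions
7. Application: Polycyclic groups
8. References

## 1 Introduction

This paper shows that covers with two elements, however often they are iterated, cannot replace covers with three elements in the dimension theory of group actions. In the introduction, §1.1 discusses the main theorem, proved in §5, and §1.4 discusses the applications given in §6 and §7.

### 1.1. Generation by two-element covers

Pavlov [2022] proved that two-element numerable covers and disjoint covers generate all numerable open covers under composition and coarsening. On $\mathbf R^n$, the only two-element cover needed is the one by alternating parallel slabs. Such a theorem reduces local-to-global arguments to Mayer–Vietoris sequences and disjoint unions.

Large-scale geometry has a similar theorem. A metric space has *finite decomposition complexity* if it can be cut into uniformly bounded pieces by iterating two-element covers and passing to well-separated parts. Guentner–Tessera–Yu [2012, 2013] proved that proper metric spaces of finite asymptotic dimension have this property.

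Guentner–Willett–Yu transferred both notions to dynamics, defining *dynamic asymptotic dimension* [2017.b] and *finite dynamical complexity* [2024]. The latter is the hypothesis of their Mayer–Vietoris proof of the Baum–Connes conjecture for an action. Among the open questions in [2024, Appendix A], they ask whether the generation theorem survives: does finite dynamic asymptotic dimension imply finite dynamical complexity? Our main result answers this question.

**Theorem 1.2.** For $d\ge2$, the shift action of $\mathbf Z^d$ on
$$X_{\mathbf Z^d}=\prod_{s\in\mathbf Z^d\setminus\{0\}}\bigl\{y:\mathbf Z^d\to\{0,1,2\}\bigm| y(u+s)\ne y(u)\text{ for all }u\bigr\}$$
is a free action on the Cantor set. It has finite dynamic asymptotic dimension and does not have finite dynamical complexity.

*Proof.* See Lemma 2.6, Corollary 3.3, and Theorem 5.3. ∎

The dimension of this action equals $d$ (Theorem 2.7). Dimension at most 1 implies finite dynamical complexity (Remark 2.4), so the case $d=2$ is optimal.

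Each step in the definition of finite dynamical complexity must handle all short arrows of an open subgroupoid. One can relax this by handling only a compact set of arrows at each step. We call the resulting property finite dynamical complexity *in the compact sense* (Definition 2.3). The answer remains negative.

**Theorem 1.3.** For $d\ge3$, the action in Theorem 1.2 does not have finite dynamical complexity in the compact sense.

*Proof.* See Theorem 5.3. ∎

The proof starts from a feature of all two-element covers, including those in [2022]: their nerves are one-dimensional. A two-element clopen cover of $X_{\mathbf Z^d}$ depends on finitely many factors, so it can be evaluated on periodic configurations. Each of these yields a periodic two-element cover of $\mathbf R^d$, whose components form a tree. Either some component is preserved by all periods, or the cover behaves like Pavlov's cover by slabs. An integrality argument shows that the slabs cannot have the same direction for all configurations. Gluing configurations with different directions then produces a component that is as hard to decompose as the original action.

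### 1.4. Minimal actions and other groups

Counterexamples also exist among minimal actions.

**Theorem 1.5.** For $d\ge3$, some free minimal action of $\mathbf Z^d$ on the Cantor set does not have finite dynamical complexity. For $d\ge4$, this holds in the compact sense.

*Proof.* See Theorem 6.3. ∎

Every free Cantor action of a virtually polycyclic group has finite dynamic asymptotic dimension (Theorem 2.7). Dynamical complexity behaves differently.

**Theorem 1.6.** Every countable group containing $\mathbf Z^2$ has a free action on the Cantor set without finite dynamical complexity. For an infinite virtually polycyclic group, all free Cantor actions have finite dynamical complexity if and only if the group is virtually cyclic.

*Proof.* See Theorem 7.1. ∎

We do not decide the case of minimal actions of $\mathbf Z^2$. Nor do we address the question in [2012, §2] whether weak and ordinary finite decomposition complexity agree for metric spaces.

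### 1.7. Earlier work

Testing a continuous construction on a free $\mathbf Z^d$-space against periodic configurations is a method of Gao–Jackson–Krohne–Seward [2018]. The closest earlier obstruction known to us is due to Clark–Sadun [2017.a], who constructed a $\mathbf Z^2$-subshift without small cocycles. Lemma 4.5 below is an integrality obstruction of a related kind. Here we must also treat covers that define no cocycle, and the obstruction must survive transfinite iteration.

The greedy colorings in Lemmas 2.6 and 3.2 are standard continuous versions of an argument of Kechris–Solecki–Todorčević [1999]. The construction in §6 is a variant of the usual block construction of Toeplitz systems.

## 2 Recollections on dynamical complexity

In this section, a countable group $\Gamma$ acts on a compact metrizable space $X$.

**Definition 2.1.** The *transformation groupoid* $G=\Gamma\times X$ has an arrow $(g,x)$ from $x$ to $gx$. For a subgroupoid $H\subset G$, denote its unit space by $H^{(0)}\subset X$, and set $H_F=H\cap(F\times X)$ for $F\subset\Gamma$. We call $H$ *bounded* if $H=H_F$ for some finite $F$, that is, if $H$ is relatively compact. For $K\subset G$ and $U\subset X$, denote by $\langle K|U\rangle$ the subgroupoid generated by the arrows of $K$ with both ends in $U$.

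**Definition 2.2.** (Guentner–Willett–Yu [2017.b].) The action has *dynamic asymptotic dimension* at most $n$ if for every finite $F\subset\Gamma$ there is an open cover $\{U_0,\dots,U_n\}$ of $X$ such that every $\langle G_F|U_i\rangle$ is bounded.

**Definition 2.3.** (cf. Guentner–Willett–Yu [2024, §3 and Appendix A].) An open subgroupoid $H$ *decomposes* over a class $\mathcal C$ of open subgroupoids if for every finite $F\subset\Gamma$ there is an open cover $\{U_0,U_1\}$ of $H^{(0)}$ such that each $\langle H_F|U_i\rangle$ is contained in a member of $\mathcal C$.

Denote by $\mathcal D$ the smallest class that contains all bounded open subgroupoids and every open subgroupoid that decomposes over it. The action has *finite dynamical complexity* if $G\in\mathcal D$.

Replacing the sets $H_F$ by arbitrary compact subsets $K\subset H$ defines a class $\mathcal D_c\supset\mathcal D$. The action has finite dynamical complexity *in the compact sense* if $G\in\mathcal D_c$.

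**Remark 2.4.** The definition in [2024, §3] fixes a proper length function on $\Gamma$ and asks for a larger subgroupoid to lie in $\mathcal C$. One takes the subgroupoid generated by the arrows of $H$ of length at most $r$ with source in $U_i$, and then adjoins all arrows of length at most $r$ starting in its unit space. That property implies the one in Definition 2.3, so our negative results apply to it.

Dimension at most 1 implies all of these properties. For Definition 2.3 this is immediate. For the version just described, apply Definition 2.2 to the ball of radius $5r$: all new generators have length at most $r$ and both ends within distance $2r$ of $U_i$ along an orbit.

**Lemma 2.5.** Suppose $\Delta\subset\Gamma$ is a subgroup, $Z$ is a compact metrizable $\Delta$-space, and $f:Z\to X$ is continuous and $\Delta$-equivariant. If the action on $X$ has finite dynamical complexity, then so does the action on $Z$. The same holds in the compact sense.

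*Proof.* Set $f^*H=\{(g,z)\in\Delta\times Z\mid(g,f(z))\in H\}$. This operation preserves open subgroupoids, bounded subgroupoids, and inclusions. If $\mathrm{id}\times f$ maps $K'$ into $K$, then
$$\langle K'|f^{-1}U\rangle\subset f^*\langle K|U\rangle.$$
Moreover, $\mathrm{id}\times f$ maps $(f^*H)_F$ into $H_F$, and it maps compact subsets of $f^*H$ to compact subsets of $H$. Thus decompositions pull back. The class of all $H$ with $f^*H\in\mathcal D$ therefore contains $\mathcal D$, and likewise for $\mathcal D_c$. ∎

The following fact is well known. We include a proof to keep Theorem 1.2 self-contained.

**Lemma 2.6.** A free action of $\mathbf Z^d$ on the Cantor set has dynamic asymptotic dimension less than $6^d$.

*Proof.* Give each orbit the metric induced by the supremum norm, and fix an integer $r\ge1$. Partition $X$ into finitely many clopen sets, none containing two distinct points at distance at most $3r$. Go through these sets in order, and mark a point if no point within distance $r$ has been marked. Give each newly marked point the least color not yet used within distance $3r$. A ball of radius $3r$ is covered by $6^d$ sets of diameter $r$, so $6^d$ colors suffice.

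Let $U_i$ be the set of points within distance $r$ of a marked point of color $i$. These clopen sets cover $X$. A sequence in $U_i$ with steps of length at most $r$ stays within distance $r$ of a single marked point. Hence the subgroupoid generated by such steps is bounded. ∎

**Theorem 2.7.** (Conley–Jackson–Marks–Seward–Tucker-Drob [2023].) The dynamic asymptotic dimension of a free action of a virtually polycyclic group $\Gamma$ on the Cantor set equals the asymptotic dimension of $\Gamma$, which is its Hirsch length.

## 3 Coloring shifts

In this section we define the counterexample and establish its extension properties.

**Definition 3.1.** Suppose $\Gamma$ is countably infinite. For $s\in\Gamma\setminus\{1\}$, set
$$Y_s=\{y:\Gamma\to\{0,1,2\}\mid y(su)\ne y(u)\text{ for all }u\in\Gamma\},$$
with the action $(gy)(u)=y(ug)$. For $S\subset\Gamma\setminus\{1\}$, set $Y_S=\prod_{s\in S}Y_s$. We view its points as maps $\Gamma\to\{0,1,2\}^S$. Set $X_\Gamma=Y_{\Gamma\setminus\{1\}}$ and denote by $\pi_S:X_\Gamma\to Y_S$ the projection.

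**Lemma 3.2.** Suppose $s$ is a homeomorphism without fixed points of a zero-dimensional second countable Hausdorff space $Z$. Suppose $A\subset Z$ is clopen and $k:A\to\{0,1,2\}$ is continuous and *proper*, meaning $k(sz)\ne k(z)$ whenever both sides are defined. Then $k$ extends to a continuous proper map on $Z$.

*Proof.* Partition $Z\setminus A$ into clopen sets $B_1,B_2,\dots$ with $sB_j\cap B_j=\emptyset$. Extend $k$ to these sets in order, giving $z$ the least value not already assigned to $sz$ or $s^{-1}z$. At every stage the domain is clopen and the map is continuous and proper. ∎

**Corollary 3.3.** The space $X_\Gamma$ is a Cantor set on which $\Gamma$ acts freely. Every zero-dimensional second countable Hausdorff space with a free $\Gamma$-action admits a continuous equivariant map to $X_\Gamma$.

*Proof.* A continuous map $k:Z\to\{0,1,2\}$ that is proper for $s$ defines an equivariant map $Z\to Y_s$, sending $z$ to $u\mapsto k(uz)$. Hence Lemma 3.2 proves the second claim.

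Taking $Z=\Gamma$ and permuting the colors shows that every $Y_s$ has at least two points. The infinite product $X_\Gamma$ is therefore a Cantor set. Finally, $s$ has no fixed points in $Y_s$, since $(sy)(1)=y(s)\ne y(1)$. ∎

**Corollary 3.4.** Suppose $\Gamma=\mathbf Z^d$ and $L\subset\Gamma$ is a subgroup disjoint from $S$. Suppose $A\subset\Gamma$ is $L$-invariant and $z:A\to\{0,1,2\}^S$ is an $L$-invariant map such that $z_s(u+s)\ne z_s(u)$ whenever both sides are defined. Then $z$ extends to a point of $Y_S$ fixed by $L$.

*Proof.* For each $s\in S$, apply Lemma 3.2 to the discrete space $\Gamma/L$. ∎

## 4 The tree of a two-element cover

This section contains the geometric part of the proof. Lemma 4.2 attaches a tree to every configuration. Lemma 4.5 finds periodic monochromatic paths in $d$ independent directions. Propositions 4.7 and 4.8 use these paths to construct large connected monochromatic sets.

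Throughout this section, $\Gamma=\mathbf Z^d$ with $d\ge2$. We fix the following data:

- a subgroup $\Lambda\subset\Gamma$ of finite index with a chosen basis, and the supremum norm $\|\cdot\|$ on $\mathbf R^d$ relative to this basis;
- a finite set $S\subset\Gamma\setminus\{0\}$;
- a continuous map $c:Y_S\to\{0,1\}$.

**Definition 4.1.** For $z\in Y_S$, define $c_z:\Lambda\to\{0,1\}$ by $c_z(v)=c(vz)$. A *chain* for $z$ is a finite sequence in $\Lambda$ on which $c_z$ is constant and whose consecutive terms are at distance at most 2. A *cluster* of $z$ is an equivalence class for the relation of being joined by a chain.

The graph $T_z$ has the clusters of $z$ as vertices. Two distinct clusters are adjacent if they contain points at distance at most 2.

We also fix $R$ such that $\|s\|\le R$ for all $s\in S$ and $c_z(v)$ depends only on the values $z(u)$ with $\|u-v\|\le R$.

**Lemma 4.2.** The graph $T_z$ is a tree. The stabilizer of $z$ in $\Lambda$ acts on it by translating clusters, without inverting edges.

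*Proof.* Let $O_i\subset\mathbf R^d$ be the union of the open balls of radius $5/4$ centered at the points of $c_z^{-1}(i)$. Then $\{O_0,O_1\}$ is an open cover of $\mathbf R^d$. Two such balls meet if and only if their centers are at distance at most 2. Thus the components of $O_0$ and $O_1$ correspond to clusters.

Consider the Mayer–Vietoris sequence
$$0=H_1(\mathbf R^d)\to H_0(O_0\cap O_1)\to H_0(O_0)\oplus H_0(O_1)\to\mathbf Z\to0.$$
Its middle map is the boundary map of the multigraph with a vertex for each cluster and an edge for each component of $O_0\cap O_1$. By exactness, this multigraph is a tree. In particular, it has no multiple edges, so it equals $T_z$.

Elements of $\Lambda$ that fix $z$ preserve $c_z$. Adjacent clusters have different colors, so no edge is inverted. ∎

Denote by $\ell(g)$ the least distance by which an automorphism $g$ of a tree moves a vertex. The following facts are standard, see Serre [1980, §I.6].

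**Lemma 4.3.** Suppose a finitely generated abelian group $L$ acts on a tree without inverting edges.

- If $g\in L$ fixes a vertex, then for every vertex $t$, every walk from $t$ to $gt$ passes through a vertex fixed by $g$.
- There is a homomorphism $\varphi:L\to\mathbf Z$ with $\ell=|\varphi|$. If $\varphi=0$, then $L$ fixes a vertex.

*Proof.* For the first claim, the fixed vertex nearest to $t$ is the midpoint of the geodesic from $t$ to $gt$.

For the second, suppose some element of $L$ fixes no vertex. Since $L$ commutes with this element, it preserves its oriented axis. Let $\varphi$ be the signed translation along the axis. Otherwise, take $\varphi=0$. Commuting automorphisms preserve each other's fixed subtrees, so nearest point projection gives a common fixed vertex by induction on the number of generators. ∎

**Definition 4.4.** A nonzero vector $g\in\Lambda$ is *realizable* if there is $z\in Y_S$ such that $gz=z$ and $g$ preserves a cluster of $z$.

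Nonzero integer multiples of realizable vectors are realizable. The next lemma uses the fact that chains can take steps of length 2, whereas translation lengths in a tree are integers.

**Lemma 4.5.** The realizable vectors span $\mathbf R^d$.

*Proof.* Otherwise, some surjective homomorphism $f:\Lambda\to\mathbf Z$ vanishes on all of them. Choose a basis $b_1,\dots,b_d$ of $\Lambda$ with $f(b_1)=1$ and $f(b_i)=0$ for $i>1$. Choose a positive integer $N$ exceeding the absolute values of all coordinates, in this basis, of elements of $S\cap\Lambda$. Let $L$ be generated by
$$g=b_1+Nb_2,\qquad N^2b_2,\ \dots,\ N^2b_d.$$
An element of $L$ has coordinates $(a_1,\ N(a_1+Na_2),\ N^2a_3,\dots,N^2a_d)$ with $a_i\in\mathbf Z$. If all of them have absolute value less than $N$, then all $a_i$ vanish. Hence $L\cap S=\emptyset$, and Corollary 3.4 gives a point $z\in Y_S$ fixed by $L$.

Let $\varphi:L\to\mathbf Z$ be the homomorphism given by Lemma 4.3 for $T_z$. Nonzero elements of $\ker\varphi$ are realizable, so $\ker\varphi\subset\ker f$. Since $f(g)=1$, it follows that $\varphi=\lambda f|_L$, where $\lambda=\varphi(g)$ is a nonzero integer.

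Choose a vector $e$ from the basis defining the norm such that $f(e)\ne0$, and an even $m>0$ such that $me\in L$. The clusters of $0,2e,4e,\dots,me$ form a walk in $T_z$, possibly with repetitions. Therefore
$$m\le|\lambda f(me)|=\ell(me)\le m/2,$$
a contradiction. ∎

**Remark 4.6.** Realizability can be transplanted to other configurations. Suppose $g$ fixes $z$ and preserves the cluster of $v$. Choose a chain from $v$ to $v+g$, let $P$ be the union of its translates by $\mathbf Zg$, and set
$$N=\{u\in\Gamma\mid\operatorname{dist}(u,P)\le R\}.$$
We call $(N,z|_N)$ a *tube* for $g$. It is $g$-invariant and lies within a bounded distance of the line $\mathbf Rg$.

Suppose $t\in\Lambda$ and $z'\in Y_S$ satisfy $z'(u+t)=z(u)$ for all $u\in N$. By the choice of $R$, the set $P+t$ lies in one cluster of $z'$. Every multiple of $g$ that fixes $z'$ preserves this cluster.

**Proposition 4.7.** If $d\ge3$, there are a point $z\in Y_S$ and a subgroup $L\subset\Lambda$ of finite index such that $L$ fixes $z$ and is contained in one cluster of $z$.

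*Proof.* By Lemma 4.5, choose linearly independent realizable vectors $g_1,\dots,g_d$, with tubes $(N_i,z_i|_{N_i})$. For a positive integer $M$, let $L$ be generated by the vectors $dMg_i$, and set $t_i=iM(g_1+\dots+g_d)$.

Consider the lines $\mathbf Rg_i+t_i+l$, where $1\le i\le d$ and $l\in L/\mathbf Z\,dMg_i$. Use coordinates relative to $g_1,\dots,g_d$. Two distinct lines with the same $i$ differ by a nonzero multiple of $dM$ in some coordinate $k\ne i$. For lines with indices $i\ne j$, choose $k\notin\{i,j\}$, which is possible since $d\ge3$. Their $k$th coordinates are constant and congruent to $iM$ and $jM$ modulo $dM$, so they differ by at least $M$.

Thus, for large $M$, the sets $N_i+t_i+l$ are at pairwise distances greater than $R$, and $L\cap S=\emptyset$. The formula
$$z(u+t_i+l)=z_i(u)\qquad(u\in N_i,\ l\in L)$$
defines a partial configuration satisfying the hypotheses of Corollary 3.4. Extend it to a point $z\in Y_S$ fixed by $L$.

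By Remark 4.6, each generator of $L$ fixes a vertex of $T_z$. By Lemma 4.3, the group $L$ preserves a cluster $C$. Choose $v\in C$. Then $L$ is contained in the cluster $C-v$ of $vz$, so $vz$ is the desired point. ∎

In the plane, tubes with different directions must cross. In this case we obtain the same conclusion in a limit.

**Proposition 4.8.** If $d\ge2$, there are a point $z\in Y_S$, a subgroup $L\subset\Lambda$ of finite index fixing $z$, and a sequence $z_n\to z$ in $Y_S$ with the following property: every finite subset of $L$ lies in one cluster of $z_n$ for all sufficiently large $n$.

*Proof.* By Proposition 4.7, we may assume $d=2$. By Corollary 3.4, some $y\in Y_S$ is fixed by a subgroup $L_0\subset\Lambda$ of finite index. Let $\varphi:L_0\to\mathbf Z$ be given by Lemma 4.3 for $T_y$. If $\varphi=0$, then $L_0$ preserves a cluster, and we take $L=L_0$ and $z_n=z=vy$ for a point $v$ of this cluster.

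Suppose $\varphi\ne0$. By Lemma 4.5, after passing to a multiple, there is a realizable $w\in L_0$ with $\varphi(w)\ne0$. Thus $w$ preserves no cluster of $y$. Since $w$ fixes $y$, we have $\mathbf Zw\cap S=\emptyset$. Choose a linear map $h:\mathbf R^2\to\mathbf R$ with kernel $\mathbf Rw$, which we call the height.

Translate a tube for $w$ by an element of $\Lambda$ so that it lies at distance greater than $R$ from the half-plane $\{h\ge0\}$. Corollary 3.4 gives a point $y'\in Y_S$ fixed by $w$ that agrees with the translated tube and equals $y$ on this half-plane. By Remark 4.6, the vector $w$ fixes a vertex of $T_{y'}$. For a suitable $a$, we have $c_{y'}=c_y$ on
$$\Pi=\{v\in\Lambda\mid h(v)\ge a\}.$$

Let $\delta>0$ bound the change of height along a step of length at most 2, and choose $b>a+\delta([\Lambda:L_0]+1)$. Take a sequence in $\Lambda$ from $0$ to $w$ with steps of length at most 2, and translate it by an element of $\Lambda$ into $\{h\ge b\}$. The clusters of its terms form a walk in $T_{y'}$ from a vertex to its image under $w$. By Lemma 4.3, there is a $w$-invariant cluster $C$ of $y'$ containing a point $v$ with $h(v)\ge b$.

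Choose a chain for $y'$ from $v$ to $v+w$. If it stayed in $\Pi$, it would be a chain for $y$, and $w$ would preserve a cluster of $y$. Hence it leaves $\Pi$. By the choice of $b$, it attains more than $[\Lambda:L_0]$ different heights before it first does so. Therefore some subchain contained in $\Pi$ joins two points $p$ and $p+g$, where $g\in L_0$ and $h(g)>0$.

The translates of this subchain by $kg$ for $k\ge0$ are chains for $y$ contained in $\Pi$. They are therefore chains for $y'$. Since $C$ is $w$-invariant, we obtain
$$p+kg+mw\in C\qquad(k\ge0,\ m\in\mathbf Z).$$

Set $L=\mathbf Zg+\mathbf Zw$, $z=py$, and $z_n=(p+ng)y'$. The group $L$ has finite index and fixes $z$. For each $u\in\Gamma$ and all large $n$,
$$z_n(u)=y'(u+p+ng)=y(u+p+ng)=z(u),$$
so $z_n\to z$. Finally, the cluster $C-p-ng$ of $z_n$ contains $kg+mw$ whenever $k\ge-n$. ∎

## 5 Main theorem for free abelian groups

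In this section, $\Gamma=\mathbf Z^d$ with $d\ge2$, $X=X_\Gamma$, and $G=\Gamma\times X$. We define a property that holds for $G$, fails for bounded subgroupoids, and passes to one of the two parts of every decomposition at a suitable scale.

**Definition 5.1.** A *periodic datum* $(S,y,\Lambda)$ consists of a finite set $S\subset\Gamma\setminus\{0\}$, a point $y\in Y_S$, and a subgroup $\Lambda\subset\Gamma$ of finite index fixing $y$. Its *fiber* is the nonempty compact $\Lambda$-invariant set $Q=\pi_S^{-1}(y)$.

For a subgroupoid $H\subset G$ and a finite set $E\subset\Gamma$, set
$$H[E]=\{x\in X\mid(g,x)\in H\text{ for all }g\in E\}.$$
We call $H$ *large* if there is a periodic datum such that $Q\subset H^{(0)}$ and $Q\subset\overline{H[E]}$ for every finite $E\subset\Lambda$. We call $H$ *very large* if there is a periodic datum such that $\Lambda\times Q\subset H$.

Both properties pass to larger subgroupoids. The groupoid $G$ has both, with $S=\emptyset$ and $\Lambda=\Gamma$. A bounded subgroupoid has neither, because $\Lambda$ is infinite and $Q$ is nonempty.

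**Lemma 5.2.** Suppose $H\subset G$ is an open subgroupoid.

- If $H$ is large, there is a finite $F\subset\Gamma$ such that for every open cover $\{U_0,U_1\}$ of $H^{(0)}$, one of the groupoids $\langle H_F|U_i\rangle$ is large.
- If $d\ge3$ and $H$ is very large, there is a compact $K\subset H$ such that for every open cover $\{U_0,U_1\}$ of $H^{(0)}$, one of the groupoids $\langle K|U_i\rangle$ is very large.

*Proof.* Let $(S,y,\Lambda)$ be a periodic datum witnessing the hypothesis, with fiber $Q$. Choose a basis of $\Lambda$ and set
$$F=\{g\in\Lambda\mid\|g\|\le2\},\qquad K=F\times Q.$$

Suppose $\{U_0,U_1\}$ is given. These sets are open in $X$ and cover $Q$, so there are disjoint clopen subsets $V_i\subset U_i$ of $X$ that cover $Q$. Membership in $V_0$ and $V_1$ depends only on the factors indexed by $S\sqcup S'$, for some finite $S'$ disjoint from $S$. Hence there is a continuous map $c:Y_{S'}\to\{0,1\}$ such that every $x\in Q$ lies in $V_{c(\pi_{S'}x)}$. Since $Q$ is $\Lambda$-invariant,
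$$vx\in U_{c_z(v)}\qquad\text{for }x\in Q,\ v\in\Lambda,\ z=\pi_{S'}x.\tag{$*$}$$
We apply §4 to $\Lambda$, $S'$, and $c$.

For the second claim, take $z$ and $L$ from Proposition 4.7 and set $i=c(z)$. Let $Q'\subset Q$ be the fiber of the periodic datum $(S\sqcup S',(y,z),L)$. Given $x\in Q'$ and $g\in L$, choose a chain $0=v_0,\dots,v_m=g$ for $z$, with $m\ge1$. The arrows $(v_{j+1}-v_j,v_jx)$ belong to $K$, and by $(*)$ both of their ends lie in $U_i$. Their composition is $(g,x)$. Thus $L\times Q'\subset\langle K|U_i\rangle$.

For the first claim, take $z$, $L$, and $z_n$ from Proposition 4.8, and define $i$ and $Q'$ in the same way. Set $H'=\langle H_F|U_i\rangle$. Its unit space is $U_i$, which contains $Q'$. Given $x\in Q'$, an open neighborhood $O$ of $x$, and a finite $E\subset L$, we must show that $O$ meets $H'[E]$.

Let $x_n$ be obtained from $x$ by replacing its $Y_{S'}$-coordinate with $z_n$. Then $x_n\in Q$ and $x_n\to x$. Fix $n$ such that $x_n\in O$, $c(z_n)=i$, and $E\cup\{0\}$ lies in one cluster of $z_n$. For each $g\in E$, choose a chain for $z_n$ from $0$ to $g$. Let $E'\subset\Lambda$ be the finite set of all terms of these chains. By $(*)$, the open set
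$$O'=\{x'\in O\mid vx'\in U_i\text{ for all }v\in E'\}$$
contains $x_n$. Since $x_n\in Q\subset\overline{H[E']}$, there is a point $x'\in O'\cap H[E']$.

For consecutive terms $v,v'$ of one of the chosen chains, the arrow
$$(v'-v,vx')=(v',x')\circ(v,x')^{-1}$$
belongs to $H_F$ and has both ends in $U_i$. Composing these arrows gives $(g,x')\in H'$ for all $g\in E$. Hence $x'\in O\cap H'[E]$. ∎

**Theorem 5.3.** For $d\ge2$, the action of $\mathbf Z^d$ on $X_{\mathbf Z^d}$ does not have finite dynamical complexity. For $d\ge3$, it does not have finite dynamical complexity in the compact sense.

*Proof.* Let $\mathcal C$ be the class of open subgroupoids that are not large. It contains all bounded open subgroupoids. By Lemma 5.2, no large open subgroupoid decomposes over $\mathcal C$. Therefore $\mathcal D\subset\mathcal C$. Since $G$ is large, $G\notin\mathcal D$.

For $d\ge3$, the same argument with very large subgroupoids gives $G\notin\mathcal D_c$. ∎

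## 6 Application: Minimal actions

In this section we map $X=X_{\mathbf Z^d}$ to a free minimal $\mathbf Z^{d+1}$-space and apply Lemma 2.5. An *endomorphism* of $X$ is a continuous equivariant map $X\to X$. Fix a metric on $X$.

**Lemma 6.1.** For every $\varepsilon>0$ there are endomorphisms $\psi_1,\dots,\psi_m$ of $X$ such that $\{\psi_1(x),\dots,\psi_m(x)\}$ is $\varepsilon$-dense in $X$ for every $x\in X$.

*Proof.* Suppose $x\in X$ and $U\subset X$ is open and nonempty. Choose $y\in U$ and finite sets $S$ and $E$ such that $U$ contains every $x'$ with $x'_s(v)=y_s(v)$ for all $s\in S$ and $v\in E$. Since the action is free, $x$ has a clopen neighborhood $B$ whose translates by the elements of $E\cup(E+S)$ are pairwise disjoint.

For $s\in S$, assign the value $y_s(v)$ to $vB$ for each $v\in E$. This map is proper for $s$, so it extends to $X$ by Lemma 3.2. As in Corollary 3.3, we obtain an equivariant map $X\to Y_s$. Using the projection for every $s\notin S$, we get an endomorphism $\psi$ with $\psi(x)\in U$.

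By compactness, finitely many of the open sets $\psi^{-1}(U)$ cover $X$. Apply this to each member of a finite cover of $X$ by nonempty open sets of diameter less than $\varepsilon$. ∎

**Proposition 6.2.** There are a free minimal action of $\mathbf Z^d\times\mathbf Z$ on a Cantor set $W$ and a continuous $\mathbf Z^d$-equivariant map $X\to W$.

*Proof.* We construct continuous equivariant maps $B_n:X\to X^{k_n}$, whose values we call *$n$-blocks*. Set $k_0=1$ and $B_0=\mathrm{id}$. Given $B_n$, use Lemma 6.1 and uniform continuity to choose $\psi_1,\dots,\psi_m$ such that for all $x,x'\in X$, some $B_n(\psi_jx)$ is within $2^{-n}$ of $B_n(x')$ in every coordinate. Enlarging the list, assume $m\ge3$ and $\psi_2=\mathrm{id}$. Set $k_{n+1}=mk_n$ and define $B_{n+1}$ by concatenation:
$$B_{n+1}(x)=B_n(\psi_1x)\,B_n(\psi_2x)\cdots B_n(\psi_mx).$$

Set $a_n=k_0+\dots+k_{n-1}$. The intervals $[-a_n,k_n-a_n)$ increase and exhaust $\mathbf Z$. Since $\psi_2=\mathrm{id}$ at every stage, there is a unique $\beta(x)\in X^{\mathbf Z}$ that equals $B_n(x)$ on the $n$th interval for every $n$. The map $\beta$ is continuous and $\mathbf Z^d$-equivariant.

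Set $\Omega=\varprojlim\mathbf Z/k_n$. Let $\mathbf Z^d$ act on $X^{\mathbf Z}\times\Omega$ diagonally on the first factor and trivially on the second. This action commutes with
$$\sigma\bigl((w_j)_j,\omega\bigr)=\bigl((w_{j+1})_j,\omega+1\bigr).$$
Let $W$ be the closure of the union of the $\sigma$-orbits of the points $(\beta(x),0)$. The required map $X\to W$ is $x\mapsto(\beta(x),0)$.

For every $(w,\omega)\in W$ and every $n$, the sequence $w$ is a concatenation of $n$-blocks starting at the positions congruent to $-a_n-\omega$ modulo $k_n$. Indeed, this condition is closed and $\sigma$-invariant, and it holds for $(\beta(x),0)$.

Fix $(w,\omega)\in W$ and $x\in X$. Inside any of the $(n+1)$-blocks just described, there is an $n$-block within $2^{-n}$ of $B_n(x)$. Since $a_{n+1}\equiv a_n\pmod{k_n}$, it starts at a position $q_n\equiv-a_n-\omega\pmod{k_n}$. Therefore
$$\sigma^{q_n+a_n}(w,\omega)\to(\beta(x),0).$$
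Thus every orbit closure contains all points $(\beta(x),0)$, and $W$ is minimal.

If $(g,j)\in\mathbf Z^d\times\mathbf Z$ fixes $(w,\omega)$, then the second coordinate gives $j=0$. Then $g$ fixes $w_0\in X$, so $g=0$. Finally, $W$ is compact, metrizable, and zero-dimensional. Being infinite and minimal, it has no isolated points, so it is a Cantor set. ∎

**Theorem 6.3.** For $d\ge2$, the free minimal action of $\mathbf Z^{d+1}$ on $W$ has finite dynamic asymptotic dimension and does not have finite dynamical complexity. For $d\ge3$, it does not have finite dynamical complexity in the compact sense.

*Proof.* The dimension is finite by Lemma 2.6. The other claims follow from Theorem 5.3 and Lemma 2.5, applied to the map $X\to W$. ∎

## 7 Application: Polycyclic groups

**Theorem 7.1.** If a countable group $\Gamma$ contains $\mathbf Z^2$, then its free action on $X_\Gamma$ does not have finite dynamical complexity. If $\Gamma$ contains $\mathbf Z^3$, this holds in the compact sense. For an infinite virtually polycyclic group $\Gamma$, all free Cantor actions have finite dynamical complexity if and only if $\Gamma$ is virtually cyclic.

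*Proof.* Suppose $\Delta\subset\Gamma$ is isomorphic to $\mathbf Z^d$. The induced space $\Gamma\times_\Delta X_\Delta$ is a countable disjoint union of Cantor sets with a free $\Gamma$-action. By Corollary 3.3, it maps equivariantly to $X_\Gamma$. Restriction gives a $\Delta$-equivariant map $X_\Delta\to X_\Gamma$. The first two claims now follow from Lemma 2.5 and Theorem 5.3.

If $\Gamma$ is virtually cyclic, its free Cantor actions have finite dynamical complexity by Theorem 2.7 and Remark 2.4.

It remains to show that a virtually polycyclic group $\Gamma$ that is not virtually cyclic contains $\mathbf Z^2$. Such a group has a nontrivial normal free abelian subgroup $A$. If $A$ has rank at least 2, we are done. Otherwise, the centralizer $C$ of $A$ has index at most 2 in $\Gamma$. The group $C/A$ is infinite and virtually polycyclic, so it has an element of infinite order. A lift of this element to $C$, together with $A$, generates a copy of $\mathbf Z^2$. ∎
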